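# Minimal Growth Time for a Given Scaling Range in Surface Aggregation

Claude

*Autonomous unpublished manuscript*

## Abstract

Fractal islands grown by deposition on a surface are self similar over only a few decades. Malcai, Lidar, Biham and Avnir explained this by a scaling argument, for constant flux and temperature, in which the growth time rises exponentially with the number of decades $\Delta$. Here the exponential law is proved for the microscopic deposition model, for every prescribed time dependence of flux and temperature, and its exponent is corrected. A range of $\Delta$ decades with dimension $D$ requires a time-integrated hopping rate of at least $c\,10^{(2D+2)\Delta}/\Delta$, with an explicit constant. Selecting the best island in the sample gains only a power of the logarithm of the sample size. A two-stage schedule attains the bound up to a power of $\Delta$. This is proved unconditionally for $D<3/2$, and for larger $D$ under the customary assumption that the islands have dimension $D$. Lower bounds on the duration of the experiment are given for Al(111), Pt(111) and Rh(111). The lower bound also extends to aggregation in three dimensions.

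## I. Introduction

Fractal geometry [1] characterizes an irregular structure by the number $\mathcal N(r)$ of boxes of side $r$ needed to cover it. In a physical system the law

$$\mathcal N(r)\propto r^{-D}\tag{1.1}$$

holds only between two cutoffs, $r_0<r<r_1$. A survey by Malcai, Lidar, Biham and Avnir (MLBA) found that the width $\Delta=\log_{10}(r_1/r_0)$ of this range rarely exceeds two [2,3].

MLBA looked for a cause in molecular beam epitaxy, where deposited atoms form islands resembling diffusion limited aggregation (DLA) clusters [4]. Let $E_0$ be the barrier for the hopping of a free atom, $E_1>E_0$ the barrier for moves at an island edge, and $\nu$ the attempt frequency. Requiring edge moves to be rare, they estimated the duration of the experiment as

$$t=\nu^{-1}10^{K_0\Delta},\qquad K_0=\frac{6}{1-\epsilon}+D-2,\qquad \epsilon=\frac{E_0}{E_1}.\tag{1.2}$$

This estimate describes typical islands in one kind of experiment. To establish an intrinsic limit one must also exclude (a) faster growth by pulsed or ramped beams, (b) faster growth by temperature programs, and (c) the selection of rare large islands.

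In this paper we treat these possibilities without a mean-field approximation. Under the MLBA restriction on edge moves, we find that the shortest duration over all prescribed schedules is

$$t_{\min}=\nu^{-1}10^{K\Delta+O(\ln\Delta)},\qquad K=\frac{2D+2+\epsilon(2-D)}{1-\epsilon}=K_0-\frac{2-D}{1-\epsilon}.\tag{1.3}$$

Here the task is to reach a mean box-counting slope of at least $D$ over $\Delta$ decades, as defined in Eq. (3.2). The lower bound in Eq. (1.3) is proved for all $0<D<2$ and assumes nothing about island shapes. The matching upper bound is proved for $D<3/2$. For larger $D$ it uses the assumption, also made by MLBA, that the islands have dimension $D$.

Section II reviews the existing theory. Section III derives the bounds and applies them to metal surfaces. Extensions and limitations are considered in Section IV, and Section V collects the conclusions.

## II. Survey of Theoretical Results

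For constant flux $F$ and hopping rate $h_0$, rate equations give an island separation $\ell\sim(h_0/F)^{1/6}$ [5–7]. Equation (1.2) follows on setting $\ell=10^\Delta$, taking the coverage to be $\ell^{D-2}$, and equating $F$ to the edge hopping rate.

Nucleation theory has a refined form for fractal islands, $\ell\sim(h_0/F)^{1/(4+D)}$ [6,7]. The same steps then give $h_0t\sim\ell^{2D+2}$. For constant flux, the exponent $2D+2$ can therefore be anticipated from earlier work. The idea that $\ell$ is set by nucleation in an empty region also comes from that work. Our contribution is to prove that no schedule does better, and that a schedule attaining the exponent exists.

Chopped and pulsed beams have been studied by scaling arguments and simulations [8,9]. The encounter of two atoms on a terrace was solved by Politi and Castellano [10]. Gartner, Graf and Frey compared the time complexity of several control strategies for self-assembly [11]. These studies concern particular protocols.

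The closest rigorous work known to us is that of Georgiou and Wade [12], on point islands on an interval at constant flux. They list variable flux, higher dimensions and extended islands as open directions. All three are present here.

For planar DLA, Kesten proved that a cluster of $s$ particles has radius $O(s^{2/3})$ [13]. This remains the best bound, and the dimension $D\cong1.7$ is unproved (see the review in Ref. [14]). Our threshold $D=3/2$ has the same origin.

## III. Fractal Clusters on Surfaces

### A. The model

The substrate is an initially empty periodic $L\times L$ lattice, either square ($\chi=1$) or triangular ($\chi=2$). We represent the latter as a square lattice with extra bonds along $(1,1)$. An $r$-box is a block of $r\times r$ sites, and distances are in the maximum norm. The letters $c,C$ denote positive absolute constants which may change from line to line.

Atoms land on each site as a Poisson process of rate $F$. A free atom hops to each neighbor at rate $h_0=\nu e^{-E_0/k_BT}$. Two atoms *touch* if they occupy the same site or adjacent sites. An atom that touches another is *bound* and never moves again. Edge moves are added in Section III F.

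A *schedule* is any prescribed pair of functions $F(t')\ge0$ and $T(t')>0$ on $[0,t]$. Define

$$\theta=\int_0^tF\,dt',\qquad \tau=\int_0^th_0\,dt'.\tag{3.1}$$

Until Section III F, time is measured by $\sigma=\int_0^{t'}h_0$. The hopping rate per bond is then one, and the flux is $f=F/h_0$. On landing, each atom is assigned an independent random walk, which it follows while it is free. When convenient, the dynamics is continued beyond $\tau$ with the beam off.

Let $p(r)$ be the probability that an $r$-box is occupied at time $\tau$. The mean box count is $\mathcal N(r)=(L/r)^2p(r)$. We say that the deposit *spans $\Delta$ decades with dimension at least $D$* if, for some integers with $r_1/r_0\ge10^\Delta$,

$$\frac{\mathcal N(r_0)}{\mathcal N(r_1)}\ge\Big(\frac{r_1}{r_0}\Big)^{D},\qquad p(r_1)\le0.99,\qquad \mathcal N(r_1)\ge1.\tag{3.2}$$

The log-log plot need not be straight. The second condition says that the count has not saturated. Under Eq. (1.1) one has $p\propto r^{2-D}$, so this condition costs at most $0.015$ decades when $D=1.7$.

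### B. The probability of an empty region

Let $Q$ be a proper subset of the sites and let $m=\theta|Q|$. The *track* of an atom landing in $Q$ is its assigned walk up to the first exit from $Q$, continued whether or not the atom becomes bound. The tracks form a Poisson process, whose intensity we call $\Pi$.

These atoms follow their tracks as long as $Q$ contains no bound atom. Hence, if two tracks coincide (same site, same time), $Q$ contains a bound atom from then on. Likewise, if a track is still running at time $\tau$, then $Q$ is occupied at that time. Both statements hold whatever happens outside $Q$.

Let $k_\sigma(x,y)=k_\sigma(y,x)$ be the transition probability of a walk killed on leaving $Q$. The mean exit time is $u(x)=\int_0^\infty\sum_yk_\sigma(x,y)\,d\sigma$. Denote its average over $Q$ by $\bar u$ and its maximum by $U$, and set $g=\max_x\int_0^\infty k_\sigma(x,x)\,d\sigma$.

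Let $n(x,\sigma)$ be the mean number of tracks at $x$ at time $\sigma$. For $\kappa>0$ define

$$\omega=\frac1{1+\kappa n},\qquad I=\sum_x\int_0^\tau n\,d\sigma,\qquad J=\sum_x\int_0^\tau n^2\omega\,d\sigma.$$

The weight $\omega$ discounts bursts of high density, which makes the estimates uniform in the schedule. For two tracks $X,Y$ put

$$w(X,Y)=\sum_x\int_0^\tau\omega(x,\sigma)\,\mathbf 1[X_\sigma=Y_\sigma=x]\,d\sigma,\qquad v(X)=\int w(X,Y)\,\Pi(dY).$$

Thus $v(X)$ is the integral of $n\omega$ along $X$, and $\iint w\,d\Pi\,d\Pi=J$.

The intensity of tracks that are at $x$ at time $\sigma$ and at $y$ at time $\sigma'>\sigma$ is $n(x,\sigma)k_{\sigma'-\sigma}(x,y)$. Using $\omega\le1$, $n\omega\le1/\kappa$ and $\sum_yk_\sigma(x,y)^2=k_{2\sigma}(x,x)$, we obtain

$$
\begin{aligned}
\iint w^2\,d\Pi\,d\Pi&=2\sum_{x,y}\iint_{\sigma<\sigma'}(n^2\omega)(x,\sigma)\,k_{\sigma'-\sigma}(x,y)^2\,\omega(y,\sigma')\le gJ,\\
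\int v^2\,d\Pi&=2\sum_{x,y}\iint_{\sigma<\sigma'}(n^2\omega)(x,\sigma)\,k_{\sigma'-\sigma}(x,y)\,(n\omega)(y,\sigma')\le\frac{2UJ}{\kappa}.
\end{aligned}\tag{3.3}
$$

We now follow Janson's method for lower tails [15]. Let $Z$ be the sum of $w$ over unordered pairs of distinct tracks, and let $\psi(\alpha)=\langle e^{-\alpha Z}\rangle$. The Mecke formula [16] evaluates a sum over pairs of Poisson points by adding two points to the process. It gives

$$-\psi'(\alpha)=\frac12\iint w(X,Y)\,\big\langle e^{-\alpha[Z+w(X,Y)+Z_X+Z_Y]}\big\rangle\,\Pi(dX)\,\Pi(dY).$$

Here $Z_X$ is the sum of $w(X,\cdot)$ over all tracks, so $\langle Z_X\rangle=v(X)$.

Decreasing functions of a Poisson process are positively correlated (the Harris–FKG inequality [16]). Together with Jensen's inequality, this bounds the average from below by $\psi\,e^{-\alpha[w(X,Y)+v(X)+v(Y)]}$. Apply Jensen's inequality again, now to the probability measure $w\,d\Pi\,d\Pi/J$, and use Eq. (3.3):

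$$-\psi'/\psi\ge\tfrac12J\,e^{-\alpha(g+4U/\kappa)}.$$

Integration over $0<\alpha<\infty$ gives $-\ln P(Z=0)\ge J/(2g+8U/\kappa)$. The Cauchy–Schwarz inequality gives $J\ge I^2/(|Q|\tau+\kappa I)$. Optimizing over $\kappa$, we find

$$P(\text{no two tracks coincide by time }\tau)\le\exp\left[-\frac{I^2}{\big(\sqrt{2g|Q|\tau}+\sqrt{8UI}\big)^2}\right].\tag{3.4}$$

It remains to eliminate $I$. Let $e^{-\Lambda}$ be the probability that no two tracks coincide and none is running at time $\tau$. The number of running tracks is Poisson, so its mean $\sum_xn(x,\tau)$ is at most $\Lambda$. The mean total duration of all tracks is

$$m\bar u=I+\sum_xn(x,\tau)u(x).$$

Hence $m\bar u-\Lambda U\le I\le m\bar u$. With $\eta=\Lambda U/(m\bar u)$, Eq. (3.4) yields

$$1\le\frac{\sqrt{2\Lambda g|Q|\tau}}{m\bar u}+\sqrt{8\eta}+\eta.$$

The last two terms may be replaced by $\sqrt{10\eta}$. For $\eta\le1/10$ this increases their sum, and for larger $\eta$ the resulting inequality is trivial. We conclude that, *for every schedule*,

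$$P(Q\text{ is empty})\le e^{-\Lambda},\qquad \frac1{\sqrt\Lambda}\le\frac{\sqrt{2g|Q|\tau}}{m\bar u}+\sqrt{\frac{10U}{m\bar u}}.\tag{3.5}$$

The schedule enters the second inequality only through $\theta$ and $\tau$.

### C. The lower bound

Take $Q=\{1,\dots,r\}^2$ with $r<L$, and put $a=r+1$. We first show that

$$U\le\frac{a^2}{8\chi},\qquad \bar u\ge\frac{5a^2}{144\chi},\qquad g\le\frac16\ln(15r).\tag{3.6}$$

Let $\varphi(i)=i(a-i)$. The lattice Laplacian gives $-\nabla^2u=1$ and $-\nabla^2\varphi(x_1)=2\chi$. The maximum principle then gives $u\le\varphi/(2\chi)$, which is the first bound.

For the second, the Cauchy–Schwarz inequality gives $\sum u\ge(\sum\phi)^2/\sum_{\rm bonds}(\nabla\phi)^2$ for any $\phi$ supported in $Q$. Choose $\phi=\varphi(x_1)\varphi(x_2)$, and write

$$A_1=\sum_{i=1}^r\varphi(i)=\frac{ar(r+2)}6,\qquad A_2=\sum_{i=1}^r\varphi(i)^2=\frac{(a^2+1)A_1}5.$$

The axial bonds contribute $4A_1A_2$ to the denominator. The diagonal bonds, if present, contribute $4A_1A_2-2A_1^2$. Therefore $\sum u\ge A_1^3/(4\chi A_2)\ge5a^2r^2/(144\chi)$.

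Finally, $\int k_\sigma(x,x)\,d\sigma$ is the resistance from $x$ to the exterior of $Q$ in a network of unit resistors. It is at most the dissipation of any unit flow, and we use the Pólya urn flow [17]. Split the plane minus $x$ into four rotated quadrants, each with its corner adjacent to $x$, and feed a current $1/4$ into each.

Label the sites of a quadrant by $i,j\ge1$. Site $(i,j)$ passes a fraction $i/(i+j)$ of its current to $(i+1,j)$ and the rest to $(i,j+1)$. The $l$ sites of the level $i+j-1=l$ then carry equal currents. For a unit current, the dissipation between levels $l$ and $l+1$ is $\frac13[1/l+1/(l+1)]$. Level $2r-1$ lies outside $Q$, so

$$g\le\tfrac14\big[1+\tfrac13(1+2\ln2r)\big]\le\tfrac16\ln(15r).$$

Substituting Eq. (3.6) in Eq. (3.5), we obtain

$$1-p(r)\le e^{-\Lambda},\qquad \frac1{\sqrt\Lambda}\le\frac{17\chi\sqrt{\tau\ln(15r)}}{mr}+\frac6{\sqrt m},\qquad m=\theta r^2.\tag{3.7}$$

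Now assume Eq. (3.2). Let $\mu=\theta r_1^2/p(r_1)$ be the mean mass of an occupied $r_1$-box. Since $\mathcal N(r_0)\le\theta L^2$, we have $\mu\ge10^{D\Delta}$.

Choose the integer $j\ge0$ for which $p'=4^jp(r_1)$ lies in $(0.2475,\,0.99]$, and put $R=2^jr_1$. Then $p(R)\le p'$ and $\theta R^2=p'\mu$. The condition $\mathcal N(r_1)\ge1$ ensures that $R<L$.

Apply Eq. (3.7) to an $R$-box, for which $\Lambda\le\Lambda'=-\ln(1-p')$. On the given interval, $\Lambda'/p'^2\le4.7$ and $\Lambda'/p'\le4.66$; both functions are convex, so it suffices to check the endpoints. Since $R^2/\ln(15R)$ increases with $R$, we find for $\mu\ge169$

$$\boxed{\;\tau\ \ge\ \frac{\mu^2r_1^2}{1360\,\chi^2\ln(15r_1)}\Big(1-\frac{13}{\sqrt\mu}\Big)^2\;}\tag{3.8}$$

The right side increases with $\mu$ and $r_1$, so these may be replaced by $10^{D\Delta}$ and $10^\Delta$. *Every schedule that satisfies Eq. (3.2) with $10^{D\Delta}\ge200$ therefore has*

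$$\tau\ge c\,10^{(2D+2)\Delta}/\Delta.\tag{3.9}$$

### D. Selected islands

An experimenter may analyze one favorable island instead of the whole deposit. To treat this case we need a bound on the time for which an atom stays free.

Let $\rho<L$ be an integer and let $\lambda\ge\ln(15\rho)$. Suppose that the coverage $\vartheta$ reached at time $\sigma$ satisfies

$$\vartheta\rho^2\ge\lambda^2,\qquad \vartheta^2\rho^6\ge\lambda^3\sigma.\tag{3.10}$$

Apply Eq. (3.4) to a $\rho$-box, using only tracks started before $\sigma$ and the final time $\sigma+\rho^2$. A track from $x$ lasts longer than $\rho^2$ with probability at most $u(x)/\rho^2$. Its mean remaining duration is then at most $U\le\rho^2/2$. Hence $I\ge m\bar u/2$. By Eqs. (3.6) and (3.10), two of these tracks coincide by time $\sigma+\rho^2$, except with probability $e^{-c\lambda^2}$.

Consider an atom that lands at time $\sigma$ or later. At each of its ages $j\rho^2$, $j=1,\dots,\lceil\lambda^3\rceil$, take the $\rho$-box with lower left corner at the position of its walk. This walk is independent of the earlier tracks. All these boxes therefore contain bound atoms, except with probability $\lceil\lambda^3\rceil e^{-c\lambda^2}$.

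A walk visits a specified site within distance $\rho$ during a time $\rho^2$ with probability at least $c/\lambda$. Indeed, by the local central limit theorem, the mean time it spends there is at least $c$, while a walk started at that site spends at most $C\lambda$. The Markov property then bounds the chance of missing a bound atom in every interval by $(1-c/\lambda)^{\lambda^3}$. Consequently,

$$P(\text{the atom stays free longer than }\tau_*)\le Ce^{-c\lambda^2},\qquad \tau_*=2\lambda^3\rho^2.\tag{3.11}$$

We also need the estimate

$$\sum_xP_x(\text{the walk visits a given }r\text{-box within time }\tau_*)\le C(r^2+\tau_*).\tag{3.12}$$

If the largest displacement of the walk is $\xi$, at most $(r+2\xi)^2$ starting points contribute. Doob's inequality gives $\langle\xi^2\rangle\le C\tau_*$, which proves Eq. (3.12).

Now let $\theta\le1$, $\lambda=\ln(15L)$ and $\gamma_r=1+\sqrt\tau/r$. If $\theta r^2>\lambda^2\gamma_r$, Eq. (3.7) gives $\Lambda\ge c\lambda^2$. There are at most $L^3$ boxes of all sizes. With probability tending to one, empty boxes thus occur only for sizes with $\theta r^2\le\lambda^2\gamma_r$. For these sizes, $\tau\theta\le\lambda^2\gamma_r^3$.

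To an atom landing at coverage $\vartheta$, assign the least integer $\rho$ with $\rho^2\ge\lambda^2/\vartheta+\lambda(\tau/\vartheta^2)^{1/3}$. This satisfies Eq. (3.10). By Eq. (3.11), with probability tending to one, no atom with $\rho<L$ stays free longer than its own $\tau_*$.

The mass in a box is then at most the number of walks that visit it within their $\tau_*$, where every atom with $\rho\ge L$ is counted as a visitor. This number is Poisson. For the sizes in question, its mean is at most

$$C\int_0^\theta\min\Big\{L^2,\ r^2+\frac{\lambda^5}{\vartheta}+\lambda^4\Big(\frac{\tau}{\vartheta^2}\Big)^{1/3}\Big\}d\vartheta\le C\big[\theta r^2+\lambda^6+\lambda^4(\tau\theta)^{1/3}\big]\le C\lambda^6\gamma_r.$$

It exceeds twice the last bound with probability at most $e^{-c\lambda^6}$.

Summing over boxes gives the following statement, whose probability tends to one as $L\to\infty$, uniformly over schedules with $\theta\le1$. *For every $r<L$, if the sample contains an empty $r$-box, then the mass $s$ of every $r$-box satisfies*

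$$s\le C(\ln L)^6\,\big(1+\sqrt\tau/r\big).\tag{3.13}$$

Thus, whenever $\ln L=r^{o(1)}$, even one island with mass $r^D$ in an $r$-box and one gap of width $r$ require $\tau\ge r^{2D+2-o(1)}$.

### E. A schedule that attains the bound

Let $r$ be large and $1\le s\le r^2$. Put $\lambda=2\ln r$ and $\rho=\lceil r\lambda^2\rceil$, and take any $L>\rho$. We use the familiar device of creating nuclei first and feeding them afterwards [18]:

1. Deposit a coverage $\theta_1=\lambda^2/\rho^2$ during a time $\rho^2$.
2. Deposit a coverage $s/r^2$ at constant flux during a time $\tau_2=s^2r^2\lambda^{16}$, so that $f=1/(sr^4\lambda^{16})$.

The total time is

$$\tau\le2s^2r^2\lambda^{16}.\tag{3.14}$$

The first stage satisfies Eq. (3.10). Hence Eq. (3.11) holds for all second-stage atoms, with $r^2\le\tau_*\le C\lambda^7r^2$.

Call an atom *exceptional* if it belongs to the first stage or stays free longer than $\tau_*$. Call it a *founder* if it is exceptional, is free at the end, or becomes bound without touching a previously bound atom. Every other atom has a *parent*, chosen among the previously bound atoms that it touches when it binds. Each line of ancestors ends at a founder, so every island contains one.

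The second-stage walks, stopped and removed at age $\tau_*$, will be called *short walks*. At any time they form a Poisson field of uniform density at most $f\tau_*$. Pairs of them come into contact, by a hop or a landing, at a rate per site of at most $C[(f\tau_*)^2+f^2\tau_*]$.

A nonexceptional founder is of one of three kinds: (a) it follows a short walk still running at time $\tau$; (b) it is bound in a contact of two short walks; (c) it is bound at the same instant as an exceptional atom that it touches. Each exceptional atom has a bounded number of such partners. The density $N$ of founders, which bounds the density of islands, therefore obeys

$$N\le C\big[\theta_1+e^{-c\lambda^2}+f\tau_*+\tau_2(f\tau_*)^2\big]\le\frac{C}{r^2\lambda^2}.\tag{3.15}$$

With $s=r^D$, the island separation thus exceeds $r$ at a coverage asymptotic to $r^{D-2}$. This is the criterion used by MLBA, and it is met with $\tau=r^{2D+2+o(1)}$ for every $0<D<2$.

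To obtain Eq. (3.2) we must also show that the islands leave most $r$-boxes empty. We adapt Kesten's path counting [13] to a situation in which many atoms diffuse at once. Fix an $r$-box $Q$ and the concentric $5r$-box $V$, and put $b=\lceil\lambda^2\rceil$. Two events have probability tending to zero as $r\to\infty$.

The first is that $V$ contains a founder at time $\tau$. Its probability is at most $25r^2N$.

The second is that, among the short walks started in some interval of length $2\tau_*$, at least $b$ visit $V$. Every such interval lies in one of at most $\tau$ fixed intervals of length $4\tau_*$. By Eq. (3.12), the count in each of these is Poisson with mean at most $Cf\tau_*^2\le C/\lambda^2\le1$. The probability is therefore at most $\tau/b!$.

Suppose that neither event occurs and that $Q$ contains an atom. Number this atom and its successive ancestors $0,1,2,\dots$, with sites $y_0,y_1,\dots$. The line must leave $V$, so atoms $0,\dots,r$ exist, lie in $V$ and are not founders.

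For $i+b\le r$, atom $i$ landed after atom $i+b$ became bound. Otherwise atoms $i,\dots,i+b$ would all have become bound within a time $\tau_*$, and hence landed within a time $2\tau_*$.

Call a site $y$ *screened* if the sites of bound atoms, other than $y$, include a lattice path from within distance $b$ of $y$ to a distance greater than $r$. Call a second-stage atom a *hit on $y$* if $y$ is screened when it lands, and its walk reaches $y$ within time $\tau_*$, before any other site that held a bound atom at its landing. The ancestral line of atom $i+b$ screens $y_i$, so atom $i$ is a hit on $y_i$. With $q=\lfloor r/b\rfloor$, there are thus hits on $y_{(q-1)b},\dots,y_b,y_0$, landing in this order.

To bound the rate of hits we use the discrete Beurling estimate [13,19]. If a lattice path $S$ runs from within distance $b$ of $y$ to distance $R$, a walk from $y$ reaches distance $R$ before $S$ with probability at most $C\sqrt{b/R}$.

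Let $S$ screen $y$, and let $H$ denote hitting times. A walk that reaches $y$ stays there for a unit time with probability at least $c$. Counting the time spent at $y$ and reversing the walk gives

$$
\begin{aligned}
\sum_xP_x(H_y\le\tau_*,\,H_y<H_S)&\le C\big\langle\min(H_S,\tau_*+1)\big\rangle_y\\
&\le C\sum_{R=2^j\le r}R^2\sqrt{b/R}+C\tau_*\sqrt{b/r}\ \le\ C\lambda^8r^{3/2}.
\end{aligned}\tag{3.16}
$$

The sum accounts for the time between reaching distances $R$ and $2R$. The other term accounts for the time after reaching distance $r$.

Given all earlier landings and their entire walks, hits on a fixed site therefore land at a rate of at most $Cf\lambda^8r^{3/2}$. Integrating over $q$ ordered times, a prescribed sequence of $q$ hits has probability at most $(Cs\lambda^8r^{-1/2})^q/q!$. There are at most $r^2(2b+1)^{2q}$ possible sequences of sites. Using $q!\ge(q/e)^q$, we obtain

$$p(r)\le o(1)+r^2\big(Cs\lambda^{14}r^{-3/2}\big)^q.\tag{3.17}$$

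Hence $p(r)\to0$ whenever $s\le r^{3/2}\lambda^{-15}$.

The density of atoms that land on an occupied site is at most $\theta^2/2$, so $p(1)\ge\theta/2$ for $\theta\le1$. Once $p(r)\le1/2$, it follows that $\mathcal N(1)/\mathcal N(r)\ge\theta r^2\ge s$. The last condition in Eq. (3.2) holds for large $L$. Taking $s=r^D$ and $r=\lceil10^\Delta\rceil$, and combining Eqs. (3.9) and (3.14), we find that *for $0<D<3/2$, large $\Delta$ and a sufficiently large substrate*,

$$c\,\Delta^{-1}\,10^{(2D+2)\Delta}\ \le\ \tau_{\min}\ \le\ C\,\Delta^{16}\,10^{(2D+2)\Delta}.\tag{3.18}$$

For $3/2\le D<2$, Eq. (3.17) has to be replaced by a hypothesis on the islands of this schedule. Suppose that they have box dimension $D$, so that an island of $k$ atoms meets on average at most $A(1+kr^{-D})$ boxes. Precisely, suppose that $p(r)\le A(Nr^2+\theta r^{2-D})$ for a fixed $A\ge1$. The choice $s=r^D/(4A)$ and Eq. (3.15) then give $p(r)\le1/2$ and $\mathcal N(1)/\mathcal N(r)\ge r^D/(4A)$. The upper bound in Eq. (3.18) follows, with the slope condition met up to the constant factor $4A$.

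### F. Edge moves and the duration of the experiment

We now return to laboratory time. Edge moves have the rate $h_1=\nu e^{-E_1/k_BT}$, and we define $B=\int_0^th_1\,dt'$. The MLBA choice $F=h_1$ amounts to the restriction

$$B\le10^{-(2-D)\Delta}.\tag{3.19}$$

Since $h_0=\nu^{1-\epsilon}h_1^{\epsilon}$ at every temperature, Hölder's inequality gives $\tau\le(\nu t)^{1-\epsilon}B^\epsilon$, or

$$\nu t\ \ge\ \tau^{1/(1-\epsilon)}\,B^{-\epsilon/(1-\epsilon)}.\tag{3.20}$$

Equality holds at the constant temperature for which $h_1/h_0=B/\tau$, so temperature programs bring no gain. Equations (3.9), (3.19) and (3.20) give the lower bound in Eq. (1.3). Running the schedule of Section III E at this temperature, with equality in Eq. (3.19), gives the upper bound.

The lower bound survives when edge moves are included in the dynamics. Let each bound atom be displaced or released, by any rule, at a total rate of at most $h_1$. The first bound atom to appear in $Q$ then stays in place with conditional probability at least $e^{-B}$. Hence $p(r)\ge e^{-B}(1-e^{-\Lambda})$. The derivation of Eq. (3.8) goes through with $\mu$ replaced by $e^{-B}\mu$, provided that $p(r_1)\le0.99\,e^{-B}$.

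Table I applies this form of the bound to the three surfaces considered by MLBA. Within the model, four decades on Al(111) take more than 200 days under any schedule. On Rh(111), three and a half decades already take more than seven years.

## IV. Discussion

The factor $\mu^2r_1^2$ in Eq. (3.8) has a simple interpretation. An atom needs a time of order $r_1^2$ to cross a gap. If $\mu$ atoms arrive at random times, about $\mu^2$ such intervals are needed to keep any two from being present together. One factor of $\mu$ is thus due to the shot noise of the beam. On a single terrace, a shutter that responded to individual arrivals could remove it (compare the finite-size effect noted in Ref. [9]). This is why the bounds are stated for prescribed schedules.

MLBA conjectured that related kinetic limits operate in other nonequilibrium processes. Equation (3.5) establishes this for a broad class. Its derivation holds on any graph and uses only a uniform Poisson supply, symmetric hopping and irreversible sticking. On the cubic lattice, for example, $g\le C$, while $\bar u$ and $U$ are of order $r^2$. The argument of Section III C, with $8^j$ in place of $4^j$, then gives for large $\mu$

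$$\tau\ge c\,\mu^2r_1\ge c\,10^{(2D+1)\Delta}.\tag{4.1}$$

For $D=2.5$, this bound grows by a factor of $10^6$ per decade.

Several matters are not settled here.

(a) The upper bound at $D\cong1.7$ depends on the unproved dimension of the islands. For $D<3/2$ it concerns the mean slope in Eq. (3.2), and does not assert that the plot is straight.

(b) The restriction (3.19) is taken from MLBA, and the upper bound neglects the rare edge moves that it permits. A different restriction $B\le10^{-\beta\Delta}$ with $\beta\ge0$ gives $K=(2D+2+\epsilon\beta)/(1-\epsilon)$ by the same proof.

(c) The constants in Eq. (3.8) are conservative. For an experiment lasting days, they exclude four decades on these metals. They do not establish the limit of about two decades that MLBA obtained by setting all prefactors to one.

(d) Evaporation and mobile clusters lie outside the model.

## V. Summary

We have proved that, in deposition with irreversible aggregation, the time needed to reach a scaling range of $\Delta$ decades grows exponentially with $\Delta$ for every prescribed flux and temperature. The proof rests on a bound for the probability of an empty region which involves only the coverage and the integrated hopping rate. The same exponent for this integrated rate governs the best island in the sample. A two-stage schedule at constant temperature attains the exponent $K$ of Eq. (1.3), unconditionally for $D<3/2$ and under the usual assumption on island shapes otherwise. This exponent is smaller than the MLBA estimate by $(2-D)/(1-E_0/E_1)$.

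**Table I.** Exponents and lower bounds on the duration $t$, rounded down, from Eqs. (3.8), (3.19) and (3.20) with the correction for edge moves. The parameters are $D=1.7$, $\chi=2$, $\nu=10^{12}\,{\rm s}^{-1}$ and $p(r_1)\le0.87$. The barriers are those quoted in Ref. [2]. For $\Delta=3$, $3.5$ and $4$, the bounds on $\tau$ are $2.17\times10^{11}$, $1.10\times10^{14}$ and $5.35\times10^{16}$.

| Surface | $E_0$ (eV) | $E_1$ (eV) | $K_0$ | $K$ | $\Delta=3$ | $\Delta=3.5$ | $\Delta=4$ |
|---|---|---|---|---|---|---|---|
| Al(111) | 0.04 | 0.32 | 6.56 | 6.21 | 10 s | 4 h | 200 days |
| Pt(111) | 0.12 | 0.69 | 6.96 | 6.60 | 80 s | 40 h | 10 yr |
| Rh(111) | 0.16 | 0.54 | 8.23 | 7.80 | 8 h | 7 yr | $5\times10^4$ yr |
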